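\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\T{\mathbb T}\def\Z{\mathbb Z}
\def\E{\mathbb E}\def\P{\mathbb P}
\def\al{\alpha}\def\eps{\varepsilon}
\def\div{\operatorname{div}}
\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cL{\mathcal L}\def\cK{\mathcal K}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\supp}{\operatorname{supp}}

\title{Decay of mass for inertial coalescing particles:\\ general Hamiltonians and exact exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the stochastic continuity equation with quadratic loss that describes coalescing inertial particles on $\T^2$, when the noise is tangent to the level sets of a Hamiltonian $H$. Cerrai, Flandoli and Xie obtained exponential decay of the expected mass for factorized Hamiltonians with concave profiles, coefficients aligned with $H$, and data supported away from the centers. We remove all these assumptions. The mass decays exponentially for every Morse Hamiltonian without straight closed streamlines, for arbitrary friction and noise amplitude, and uniformly in the initial density. For aligned coefficients we characterize the Hamiltonians that produce exponential decay. In the factorized, aligned case we find the exact exponent, both for data that avoid the centers and for data that are positive there. The general bound comes from an energy estimate for fractional moments of the Jacobian and from a classification of the measures preserved by both the noise and the inertial drift.
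\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Inertial particles and the coalescence equation}

Heavy particles are thrown out of vortices and gather in regions of strain. Thus even an incompressible flow can bring them together and accelerate their collisions, see \cite{Max}, \cite{BFF}. Cerrai, Flandoli and Xie \cite{CFX1} derived a model in which this effect can be studied rigorously. A particle of small mass is subject to a friction $\lambda(x)$ and to a force $\sigma(x)z(t)$, where $z$ is an Ornstein--Uhlenbeck approximation of white noise. Let the mass and the correlation time of $z$ tend to zero, with their ratio tending to an effective Stokes number $\al\in(0,\infty]$. By \cite[Theorem 2.2]{CFX1}, the position converges to the solution of
\begin{equation}\label{sde}
dx(t)=(\lambda^{-1}\sigma)(x(t))\circ dw(t)-g_\al(x(t))\,dt,
\end{equation}
where $w$ is a real Brownian motion and
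\begin{equation}\label{drift}
g_\al=\beta_\al\Big(D(\lambda^{-1}\sigma)\,\lambda^{-1}\sigma+\sigma\sigma^t\,\frac{\nabla\lambda}{\lambda^3}\Big),\qquad \beta_\al=\frac{\al}{2(\lambda+\al)},\qquad\beta_\infty=\frac12 .
\end{equation}
If many such particles are driven by the same $w$ and coalesce at rate $R_0>0$, their density is described by
\begin{equation}\label{spde}
df_\al+\div(f_\al\,\lambda^{-1}\sigma)\circ dw-\div(f_\al\,g_\al)\,dt=-R_0f_\al^2\,dt,\qquad f_\al(0)=f_0\geq0,
\end{equation}
see \cite{FH}, \cite{CFX2}. We take \eqref{spde} as our starting point and study the total mass
\[
M_\al(t)=\int_{\T^2}f_\al(t,x)\,dx .
\]
The loss term alone gives $M_\al(t)\leq|\T^2|/(R_0t)$. Any faster decay is due to concentration by the flow.

\subsection{Earlier results}

The closest result is \cite[Theorem 2.2]{CFX2}. There $\sigma=\rho\,\nabla^\perp H$, and four assumptions are made.
\begin{itemize}
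\item[-] The Hamiltonian is a product $h_1(x_1)h_2(x_2)$ of non-degenerate profiles.
\item[-] The profiles satisfy $h_ih_i''\leq0$.
\item[-] The coefficients are aligned with $H$, that is, $\lambda=l(H)$ and $\rho=r(H)$.
\item[-] The support of $f_0$ contains no center of $H$.
\end{itemize}
The conclusion is that, for some $\bar\kappa>0$ which is not computed,
\begin{equation}\label{old}
\E M_\al(t)\leq\frac{c_\al}{R_0}\,e^{-\bar\kappa\chi_\al t},\qquad \chi_\al=\frac{\al\,r^2(0)}{l^2(0)(l(0)+\al)} .
\end{equation}
The proof depends on the monotonicity of $|H|$ along trajectories and on the sign of $\div g_\al$ near the separatrix. The removal of factorization and of alignment is left open in \cite[Section 9]{CFX2}, and the support condition is described in \cite[Section 1.4]{CFX2} as necessary. We know of no later work on these questions.

In the physics literature, Krstulovic, Cencini and Bec \cite{KCB} found exponential decay for dilute annihilating particles in compressible flows. Their mechanism is different, being a finite-number effect that equation \eqref{spde} does not contain.

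\subsection{Setting and main results}

We keep the form $\sigma=\rho\,\nabla^\perp H$ and prove three theorems. Put $\tau=\al/(1+\al)$.

Theorem \ref{main} removes the four assumptions above. If $H$ is a Morse function and none of its closed streamlines is a straight line, then for all positive $\lambda$ and $\rho$ and all $f_0$
\[
\E M_\al(t)\leq\frac c{R_0}\,e^{-\bar\kappa\tau^2t},\qquad t\geq1,
\]
with $c$ and $\bar\kappa$ independent of $\al$, $R_0$ and $f_0$. If the closed streamlines are convex, $\tau^2$ can be replaced by $\tau$. This case includes all Hamiltonians of \cite{CFX2}, so we obtain \eqref{old}, with the same dependence on $\al$, without alignment and without any condition on the support.

Theorem \ref{necessary} shows that the geometric obstructions are real. For aligned coefficients and an arbitrary $H\in C^3$, decay is exponential if and only if $H$ is Morse and no closed streamline is a straight line traversed at constant speed.

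Theorem \ref{exact} computes $\lim t^{-1}\log\E M_\al(t)$ in the setting of \cite{CFX2}. For instance, let $H=\sin x_1\cos x_2$, let $\lambda$ and $\rho$ be constant, and put $\beta=\beta_\al$ and $\nu=\rho/\lambda$. The decay exponent is
\begin{equation}\label{sinsin}
\frac{\nu^2}{4}\Big(2\beta-1+\sqrt{1+12\beta+4\beta^2}\Big)\ \ \text{if $f_0\not\equiv0$ avoids the centers},\qquad
\nu^2\beta\ \ \text{if }\inf f_0>0 .
\end{equation}
The second number is strictly smaller. So mass near the centers slows down the decay, although the decay remains exponential.

\subsection{Strategy of the proof}

For a general $H$ the inertial drift may cross a streamline in both directions, and no function of $H$ needs to be monotone along trajectories. We therefore do not try to find where the particles go.

\smallskip
\noindent\emph{Step 1.} Solving \eqref{spde} along characteristics, we bound the mass by the integral of $\min(1,J_t)$, where $J_t$ is the Jacobian of the flow. It is then enough to control one fractional moment of $J_t$.

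\smallskip
\noindent\emph{Step 2.} An $L^2$ estimate shows that a moment of order slightly above $1/2$ decays, provided that a corrected divergence of the drift can be made positive by adding derivatives along the noise and along the drift. The correction is a logarithmic weight at the centers.

\smallskip
\noindent\emph{Step 3.} By the Hahn--Banach theorem, this can be done if the corrected divergence has positive integral against each probability measure that both vector fields preserve.

\smallskip
\noindent\emph{Step 4.} Such measures live on the critical points of $H$, where the corrected divergence is positive. Otherwise, the highest regular streamline in the support would be straight.

\smallskip
\noindent\emph{Step 5.} In the factorized case, we compute all positive moments of $J_t$ from one-dimensional Schr\"odinger operators on the sides of a cell. The exact exponent follows by balancing them against the expansion at the center.

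\smallskip
Several ideas here have well-known antecedents. That a random flow contracts volume unless it preserves a measure goes back to Furstenberg \cite{Fur} and Baxendale \cite{Bax}; see also \cite{BBP}. Those results concern Lyapunov exponents of a stationary measure, while we need an exponential bound for an average over Lebesgue measure. Step 2 combines the idea of Kesten's amenability criterion \cite{Kes} with a modified energy, as in hypocoercivity \cite{Vil}. The duality of Step 3 is in the spirit of Sullivan \cite{Sul}. The flux of the inertial drift through a closed streamline appears, for deterministic flows, in \cite{SH}.

\subsection{Organization of the paper}

Section \ref{s2} states the results and Section \ref{s3} gives examples. Section \ref{s4} collects identities for the drift. Section \ref{s5} contains Steps 1 and 2, and Section \ref{s6} contains Steps 3 and 4. Theorems \ref{main} and \ref{necessary} are proved in Section \ref{s7}, and Theorem \ref{exact} in Section \ref{s8}. Section \ref{s9} lists what remains open.

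\section{Notations, assumptions and main results}\label{s2}

Let $\T^2=(\R/L\Z)^2$. Throughout, $H\in C^3(\T^2)$, the functions $\lambda,\rho\in C^2(\T^2)$ are strictly positive, and
\[
\xi=\nabla^\perp H=(-\partial_2H,\partial_1H),\qquad\sigma=\rho\,\xi,\qquad\nu=\rho/\lambda,\qquad V=\nu\,\xi .
\]
A strictly negative $\rho$ reduces to this case on replacing $w$ by $-w$. We write $Vu=V\cdot\nabla u$. The initial density is any non-negative $f_0\in L^1(\T^2)$. As in \cite[Section 6]{CFX2}, the solution of \eqref{spde} is the one given by the method of characteristics, recalled in Section \ref{s5}. We set $\tau=\al/(1+\al)$, with $\tau=1$ if $\al=\infty$.

\begin{Lemma}\label{form}
We have $g_\al=\tau G_\tau$, where, for $\tau\in[0,1]$,
\begin{equation}\label{G}
G_\tau=b_\tau\,D\sigma\,\sigma=b_\tau\rho^2\big(D\xi\,\xi+(\xi\cdot\nabla\log\rho)\,\xi\big),\qquad b_\tau=\frac1{2\lambda^2((1-\tau)\lambda+\tau)} .
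\end{equation}
\end{Lemma}

\begin{proof}
Since $D(\lambda^{-1}\sigma)\lambda^{-1}\sigma=\lambda^{-2}D\sigma\,\sigma-\lambda^{-3}(\sigma\cdot\nabla\lambda)\sigma$, formula \eqref{drift} gives $g_\al=\beta_\al\lambda^{-2}D\sigma\,\sigma$. Finally, $\beta_\al\lambda^{-2}=\tau b_\tau$.
\end{proof}

Let $\cK$ be the set of critical points of $H$. Non-degenerate local extrema are called \emph{centers}. A \emph{closed streamline} is a non-constant periodic orbit of $\xi$. It is \emph{straight} if its curvature vanishes identically. Differentiating $\nabla H\cdot\xi=0$ along $\xi$, we get
\begin{equation}\label{curv}
\nabla H\cdot D\xi\,\xi=-\xi\cdot\Hess H\,\xi ,
\end{equation}
and off $\cK$ this is $|\nabla H|^3$ times the signed curvature of the level curve. We shall use the following conditions.
\begin{itemize}
\item[(M)] All critical points of $H$ are non-degenerate.
\item[(G)] On each straight closed streamline, if there is any, $\lambda$ and $\rho$ are constant and $|\nabla H|$ is not.
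\item[(C)] Each closed streamline $\gamma$ is contractible, and
\[
\mathcal F(\gamma):=\oint_\gamma\frac{\rho}{\lambda^2}\,\frac{\nabla H\cdot D\xi\,\xi}{|\nabla H|}\,d\ell\neq0 .
\]
\end{itemize}
A straight closed streamline is not contractible, so (C) implies (G). By \eqref{curv}, condition (C) holds for all $\lambda$ and $\rho$ if each closed streamline lifts to a closed convex curve of $\R^2$.

\begin{Theorem}\label{main}
Assume (M) and (G). There exist $c,\bar\kappa>0$, depending only on $H$, $\lambda$ and $\rho$, such that for all $\al\in(0,\infty]$, $R_0>0$ and $f_0$
\begin{equation}\label{b2}
\E M_\al(t)\leq\frac c{R_0}\exp\big(-\bar\kappa\,\tau^2\,t\big),\qquad t\geq1 .
\end{equation}
If (M) and (C) hold, then the constants can be chosen so that
\begin{equation}\label{b1}
\E M_\al(t)\leq\frac c{R_0}\exp\big(-\bar\kappa\,\tau\,t\big),\qquad t\geq1 .
\end{equation}
\end{Theorem}

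\begin{Remark}
Since $M_\al$ is non-increasing, the Borel--Cantelli lemma gives the same exponents as almost sure bounds on $\limsup t^{-1}\log M_\al(t)$. The order $\tau$ in \eqref{b1} is optimal: by \eqref{jac} and \eqref{low} below, $\liminf t^{-1}\log M_\al(t)\geq-c\tau$ for every $f_0\not\equiv0$.
\end{Remark}

\begin{Theorem}\label{necessary}
Suppose that $H$ has a degenerate critical point, or a straight closed streamline on which $\rho$ and $|\nabla H|$ are constant. Then, for every $\al\in(0,\infty]$ and every $f_0$ with $\inf f_0>0$,
\[
\lim_{t\to\infty}\frac1t\log\E M_\al(t)=0 .
\]
Consequently, if $\xi\cdot\nabla\lambda=\xi\cdot\nabla\rho=0$ and $\inf f_0>0$, then $\E M_\al$ decays exponentially if and only if $H$ is Morse and $|\nabla H|$ is non-constant on each straight closed streamline.
\end{Theorem}

For the last result we adopt the structural assumptions of \cite{CFX2}.
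\begin{itemize}
\item[(P)] $H=h_1(x_1)h_2(x_2)$, where each $h_i\in C^3(\R/L\Z)$ has only simple zeros and non-degenerate critical points, and $h_ih_i''\leq0$.
\item[(A)] $\lambda=l(H)$ and $\rho=r(H)$, with $l$ and $r$ of class $C^2$.
\end{itemize}
Under (P), the set $\{H\neq0\}$ is a finite union of \emph{cells} $\cC=I_1\times I_2$, where $I_i$ is the open interval between two consecutive zeros of $h_i$. Each cell contains exactly one center $p$ \cite[Section 3]{CFX2}. Fix $\al$ and a cell. Let $\beta$ and $\nu_0$ be the values of $\beta_\al$ and $\nu$ on $\{H=0\}$, and let $\omega_i=\min_{\partial I_i}|h_i'|$. For $q>0$, define
\begin{equation}\label{Ei}
E_i(q)=\inf_{v\in C^1_c(I_i)\setminus\{0\}}
\frac{\int_{I_i}\big[(h_iv')^2+\big((\beta^2+4q\beta)(h_i')^2-\beta h_ih_i''\big)v^2\big]\,|h_i|^{-1}dx}{2\int_{I_i}v^2\,|h_i|^{-1}dx},
\end{equation}
and
\begin{equation}\label{Theta}
\begin{split}
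\Theta(q)&=\nu_0^2\min\big\{\omega_1^2E_2(q),\ \omega_2^2E_1(q),\ 2q\beta\,\omega_1^2\omega_2^2\big\},\\
\theta_p&=2\beta_\al(p)\,\nu^2(p)\det\Hess H(p).
\end{split}
\end{equation}
By (P), $h_ih_i''<0$ at the zeros of $h_i'$, so that
\begin{equation}\label{Epos}
E_i(q)\geq\frac\beta2\,\min_{\overline{I_i}}\big(4q(h_i')^2-h_ih_i''\big)>0 .
\end{equation}
Being an infimum of non-decreasing affine functions, $\Theta$ is concave and non-decreasing. It is also positive, and $\Theta(0^+)=0$. Hence there is a unique $q_*\in(0,1)$ with
\begin{equation}\label{qstar}
\Theta(q_*)=(1-q_*)\,\theta_p .
\end{equation}

\begin{Theorem}\label{exact}
Assume (P) and (A), and let $M_{\al,\cC}(t)=\int_\cC f_\al(t,x)\,dx$.
\begin{itemize}
\item[1.] If $f_0$ vanishes near $p$, but not almost everywhere in $\cC$, then
\[
\lim_{t\to\infty}t^{-1}\log\E M_{\al,\cC}(t)=-\Theta(1).
\]
\item[2.] If $f_0$ is bounded below by a positive constant near $p$, then
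\[
\lim_{t\to\infty}t^{-1}\log\E M_{\al,\cC}(t)=-\Theta(q_*).
\]
\end{itemize}
\end{Theorem}

\begin{Remark}
The exponent of the total mass is the smallest exponent among the occupied cells. Since $\chi_\al=2\beta\nu_0^2$, inequality \eqref{Epos} gives
\[
\Theta(1)\geq\frac{\chi_\al}4\,\min_{i\neq j}\Big\{\omega_j^2\,\min_{\overline{I_i}}\big(4(h_i')^2-h_ih_i''\big)\Big\}.
\]
Any $\bar\kappa$ below the resulting coefficient of $\chi_\al$, for all cells, is admissible in \eqref{old}.
\end{Remark}

\section{A few examples}\label{s3}

\begin{Example}
Let $H=h_1(x_1)h_2(x_2)$, where each $h_i$ vanishes somewhere and has only simple zeros and non-degenerate critical points. Then (M) holds. Closed streamlines lie inside rectangles, so (G) is void, and \eqref{b2} holds for all $\lambda$ and $\rho$. If moreover $h_ih_i''\leq0$, then $\log|H|$ is concave in each cell. The closed streamlines are then convex, and \eqref{b1} holds.
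\end{Example}

In the remaining examples $L=2\pi$.

\begin{Example}
The Morse function
\[
H=\cos x_1+\cos x_2+\cos(x_1+x_2)=4\cos\tfrac{x_1}2\cos\tfrac{x_2}2\cos\tfrac{x_1+x_2}2-1
\]
has hexagonal and triangular cells, in which $\log|H+1|$ is concave. Hence \eqref{b1} holds for all $\lambda$ and $\rho$. The Morse function $H=\cos x_1+\delta\cos x_2$, with $0<\delta<1$, has non-contractible, non-convex streamlines. It is not constant on any line, so \eqref{b2} holds for all $\lambda$ and $\rho$.
\end{Example}

\begin{Example}
Let $\lambda$ and $\rho$ be constant. The functions
\[
(4+\cos x_1)\sin x_2\qquad\text{and}\qquad4\sin x_2+\cos x_1\sin^3x_2
\]
are Morse, and both have the straight streamlines $\{\sin x_2=0\}$. The first has no others and satisfies (G), so the decay is exponential. For the second, $|\nabla H|=4$ on these lines, and the decay is not exponential when $\inf f_0>0$.
\end{Example}

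\begin{Example}
Let $H=\sin x_1\cos x_2$, with $\lambda$ and $\rho$ constant. Then $\omega_i=1$ and $\theta_p=2\beta\nu^2$. In the variable $y=\int dx/h_i$, centered at the midpoint of $I_i$, we have $(h_i')^2=\tanh^2y$ and $-h_ih_i''=\cosh^{-2}y$. Thus $E_i(q)$ is the bottom of the spectrum of the P\"oschl--Teller operator
\[
-\tfrac12\partial_y^2+\tfrac12(\beta^2+4q\beta)-\tfrac12s(s+1)\cosh^{-2}y,\qquad s(s+1)=\beta^2+(4q-1)\beta .
\]
For $q\geq1/2$ we can take $s>0$. The ground state is $\cosh^{-s}y$, and $E_i(q)=(\beta+s)/2$.

If $q=1/2$, then $s=\beta$ and $\Theta(1/2)=\beta\nu^2=\theta_p/2$, so $q_*=1/2$. If $q=1$, then $\beta<s<3\beta$, and $\Theta(1)=\nu^2(\beta+s)/2>\beta\nu^2$. This gives \eqref{sinsin}.
\end{Example}

\section{Key identities for the drift}\label{s4}

Let $m$ be the probability measure with density proportional to $1/\nu$, and let $\div_mY=\nu\div(Y/\nu)$ be the corresponding divergence. Since $\div\xi=0$, we have $\div_mV=0$.

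The matrix $D\xi$ has trace zero and determinant $\det\Hess H$. Therefore
\begin{equation}\label{CH}
(D\xi)^2=-(\det\Hess H)\,I,\qquad\div(D\xi\,\xi)=\operatorname{tr}(D\xi)^2=-2\det\Hess H .
\end{equation}
At a critical point $z$ we have $\xi(z)=0$, so that
\begin{equation}\label{DG}
G_\tau(z)=0,\qquad DG_\tau(z)=-(b_\tau\rho^2\det\Hess H)(z)\,I .
\end{equation}
Thus the drift $-g_\al$ contracts volume at saddles and expands it at centers. The next lemma reverses the second sign.

\begin{Lemma}\label{weight}
Assume (M). There is a function $U_0\leq0$, of class $C^3$ off the centers, with $VU_0=0$ and $e^{-U_0/2}\in L^1(m)$, such that
\[
K_\tau:=\div_mG_\tau-2\,G_\tau\cdot\nabla U_0
\]
extends continuously to $(\tau,x)\in[0,1]\times\T^2$ and is strictly positive on $\cK$.
\end{Lemma}

\begin{proof}
For small $\delta\in(0,1)$, the component of $\{|H-H(p)|<\delta\}$ containing a center $p$ is a disc with no other critical point, and these discs are disjoint. Take a smooth $\varphi\leq0$ on $(0,\infty)$, equal to $\log$ near $0$ and to $0$ on $[\delta/2,\infty)$. Set $U_0=\varphi(|H-H(p)|)$ on each disc, and $U_0=0$ elsewhere. Then $VU_0=0$, and $e^{-U_0/2}$ is comparable to $|x-p|^{-1}$ near $p$.

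By Taylor's formula, $(x-p)\cdot\nabla H(x)=2(H(x)-H(p))+o(|x-p|^2)$. Together with \eqref{DG}, this gives, uniformly in $\tau$,
\begin{equation}\label{logd}
\lim_{x\to p}G_\tau\cdot\nabla\log|H-H(p)|=-2(b_\tau\rho^2\det\Hess H)(p)=\div_mG_\tau(p).
\end{equation}
Hence $K_\tau$ is continuous, and $K_\tau=2b_\tau\rho^2|\det\Hess H|$ at both centers and saddles.
\end{proof}

A closed streamline $\gamma\subset\{H=h_0\}$ has a tubular neighborhood $N$ foliated by closed streamlines $\gamma_h\subset\{H=h\}$, with $|h-h_0|<\delta$. We define
\[
T(h)=\oint_{\gamma_h}\frac{d\ell}{|V|},\qquad\Phi_\tau(h)=\oint_{\gamma_h}G_\tau\cdot\nabla H\,\frac{d\ell}{|V|}.
\]
The ratio $\Phi_\tau/T$ is the time average of $G_\tau\cdot\nabla H$ along the flow of $V$. By \eqref{G}, $\Phi_0(h_0)=\mathcal F(\gamma)/2$.

\begin{Lemma}\label{flux}
If (G) holds and $\gamma$ is straight, then $\Phi_\tau(h_0)=0$ and $\Phi_\tau'(h_0)>0$.
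\end{Lemma}

\begin{proof}
On $\gamma$ the vector $D\xi\,\xi$ is tangent to $\gamma$, so $\Phi_\tau(h_0)=0$. Since $\Phi_\tau(h)$ is the flux of $G_\tau/\nu$ through $\gamma_h$, the divergence theorem and the coarea formula give
\[
\Phi_\tau'(h_0)=\oint_\gamma\div(G_\tau/\nu)\,\frac{d\ell}{|\nabla H|}.
\]
Put $\omega=b_\tau\rho^2/\nu>0$. By \eqref{G} and \eqref{CH},
\[
\div(G_\tau/\nu)=-2\omega\det\Hess H+\nabla\omega\cdot D\xi\,\xi+\xi\cdot\nabla\big(\omega\,\xi\cdot\nabla\log\rho\big).
\]
The last two terms vanish on $\gamma$, because $\omega$ and $\rho$ are constant there. Let $e$ be the unit tangent vector of $\gamma$. Then $\partial_e^2H=0$ on $\gamma$, and hence $-\det\Hess H=(\partial_e|\nabla H|)^2$ there. By (G), this is not identically zero.
\end{proof}

\section{Characteristic flow and moments of the Jacobian}\label{s5}

Let $\Psi_s$ be the flow of $V$. It is of class $C^2$ and preserves $m$. By the Doss--Sussmann representation \cite{Doss}, \cite{Sus}, the solution of \eqref{sde} starting from $x$ is
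\begin{equation}\label{DS}
\phi_t(x)=\Psi_{w(t)}(Y_t),\qquad\dot Y_t=-\big(D\Psi_{w(t)}(Y_t)\big)^{-1}g_\al\big(\Psi_{w(t)}(Y_t)\big),\qquad Y_0=x .
\end{equation}
The vector field in this ordinary differential equation is $C^1$ in space, so $\phi_t$ is a $C^1$ diffeomorphism. It fixes the points of $\cK$. Its generator is $\cL=\frac12V^2-g_\al\cdot\nabla$. By Liouville's formula, its Jacobian with respect to $m$ is
\begin{equation}\label{jac}
J_t(x)=\frac{\nu(x)\det D\phi_t(x)}{\nu(\phi_t(x))}=\exp\Big(-\int_0^tk(\phi_s(x))\,ds\Big),\qquad k:=\div_mg_\al,\quad|k|\leq c\tau .
\end{equation}

Along characteristics, \eqref{spde} says that $n(t)=f_\al(t,\phi_t(x))\det D\phi_t(x)$ solves
\[
\dot n=-R_0n^2/\det D\phi_t(x).
\]
Therefore the mass that started in a Borel set $A$ and survives at time $t$ is
\begin{equation}\label{mass}
M_\al(t;A):=\int_{\phi_t(A)}f_\al(t,y)\,dy=\int_A\frac{f_0(x)\,dx}{1+R_0f_0(x)\int_0^t(\det D\phi_s(x))^{-1}ds}.
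\end{equation}

\begin{Lemma}\label{twosided}
There is $c$, depending only on $H$, $\lambda$ and $\rho$, such that for $t\geq1$ and $q\in(0,1]$
\begin{equation}\label{up}
M_\al(t;A)\leq\frac c{R_0}\int_{A\cap\{f_0>0\}}J_t^{\,q}\,dm .
\end{equation}
If $f_0\geq c_0>0$ on $A$, then, with $c'>0$ depending also on $c_0$ and $R_0$,
\begin{equation}\label{low}
M_\al(t;A)\geq\frac{c'}{1+t}\int_A\min_{s\leq t}J_s\,dm .
\end{equation}
\end{Lemma}

\begin{proof}
The determinant $\det D\phi_s$ is comparable to $J_s$. Since $k$ is bounded, integration over $[0,1]$ and over $[t-1,t]$ gives
\[
\int_0^tJ_s^{-1}ds\geq c^{-1}\max(1,J_t^{-1})\geq c^{-1}J_t^{-q}.
\]
This proves \eqref{up}. For \eqref{low}, let $j=\min_{s\leq t}J_s\leq1$. The integrand in \eqref{mass} is at least $(c_0^{-1}+cR_0t/j)^{-1}\geq j\,(c_0^{-1}+cR_0t)^{-1}$.
\end{proof}

The following estimate is the analytic core of the proof. It requires no ellipticity.

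\begin{Lemma}\label{energy}
Let $Q\in C(\T^2)$, $a,U\in C^1(\T^2)$ and $\theta\in\R$ satisfy
\begin{equation}\label{hyp}
2Q\geq k+g_\al\cdot\nabla U+Va+a^2+\tfrac14(VU)^2+2\theta .
\end{equation}
Then $u(t,x)=\E\exp\big(-\int_0^tQ(\phi_s(x))\,ds\big)$ satisfies $\|u(t)\|_{L^2(m)}\leq e^{\|U\|_\infty-\theta t}$.
\end{Lemma}

\begin{proof}
We shall use only that $V$ preserves $m$ and that $k=\div_mg_\al$. Suppose first that all coefficients are smooth. Then $u$ is smooth and $\partial_tu=\cL u-Qu$, see \cite{Kun}. Integrating by parts,
\[
\frac d{dt}\int u^2e^Udm=\int\Big(-(Vu)^2-u\,Vu\,VU+\big(k+g_\al\cdot\nabla U-2Q\big)u^2\Big)e^Udm .
\]
We add the identity
\[
0=\int V(au^2e^U)\,dm=\int\big(2au\,Vu+(Va+a\,VU)u^2\big)e^Udm
\]
and complete the square. This gives
\begin{align*}
\frac d{dt}\int u^2e^Udm={}&-\int\Big(Vu-\big(a-\tfrac12VU\big)u\Big)^2e^Udm\\
&+\int\Big(k+g_\al\cdot\nabla U+Va+a^2+\tfrac14(VU)^2-2Q\Big)u^2e^Udm .
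\end{align*}
By \eqref{hyp}, the right-hand side is at most $-2\theta\int u^2e^Udm$. Since $u(0)=1$, the bound follows.

In general, we approximate by smooth functions: $H$ in $C^3$, $\nu$ in $C^2$, the field $g_\al$ and the functions $a,U$ in $C^1$, and $Q$ uniformly. The field $V_n=\nu_n\nabla^\perp H_n$ preserves the probability measure $m_n$ with density proportional to $1/\nu_n$, and \eqref{hyp} holds with some $\theta_n\to\theta$. The It\^o coefficients converge uniformly, with bounded Lipschitz constants. So the trajectories converge in probability, uniformly on $[0,t]$. Hence $u_n(t,\cdot)\to u(t,\cdot)$ pointwise and boundedly, and the estimate passes to the limit.
\end{proof}

\section{Measures preserved by the noise and by the drift}\label{s6}

Recall that a probability measure $\mu$ is invariant under the flow of a $C^1$ vector field $Y$ if and only if $\int Y\cdot\nabla u\,d\mu=0$ for all $u\in C^1$. Let $\mu$ be invariant under the flow of $V$, and let $N$ be a tubular neighborhood as in Section \ref{s4}. Averaging along this flow gives, for bounded continuous $\psi$,
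\begin{equation}\label{avg}
\int_N\psi(H)\,G_\tau\cdot\nabla H\,d\mu=\int_N\psi(H)\,\frac{\Phi_\tau(H)}{T(H)}\,d\mu .
\end{equation}

\begin{Proposition}\label{rigid}
Assume (M), and let $\mu$ be a probability measure invariant under the flow of $V$. Then $\mu(\cK)=1$ in each of the following cases.
\begin{itemize}
\item[1.] Condition (G) holds, and $\mu$ is invariant under the flow of $G_\tau$, for some $\tau\in[0,1]$.
\item[2.] Condition (C) holds, and $\int G_0\cdot\nabla U\,d\mu=0$ for all $U\in C^1$ with $VU=0$.
\end{itemize}
\end{Proposition}

\begin{proof}
We begin with the first case.

\smallskip
\noindent\emph{Step 1.} Let $z\in\cK$. By \eqref{DG} and (M), $(x-z)\cdot G_\tau(x)$ has a strict constant sign in a small punctured ball around $z$. Take a radial $C^1$ function $U$ that is strictly decreasing in this ball, with negative radial derivative off $z$, and zero outside. Since $\int G_\tau\cdot\nabla U\,d\mu=0$, the punctured ball has measure zero. Hence $\Sigma=\supp\mu\setminus\cK$ is compact. It is invariant under both flows, because $\supp\mu$ and $\cK$ are.

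\smallskip
\noindent\emph{Step 2.} Suppose that $\Sigma\neq\emptyset$, and let $h_0=\max_\Sigma H$. The $V$-orbit $\gamma$ of a maximum point is a connected component of the one-dimensional manifold $\{H=h_0\}\setminus\cK$. It lies in the compact set $\Sigma$, so it is a closed streamline.

For $x\in\gamma$, the $G_\tau$-orbit through $x$ stays in $\Sigma$, so $H$ attains its maximum on this orbit at $x$. Thus $G_\tau\cdot\nabla H=0$ on $\gamma$. By \eqref{G} and \eqref{curv}, $\gamma$ is straight. If there is no straight closed streamline, this is already a contradiction.

\smallskip
\noindent\emph{Step 3.} Otherwise, by Lemma \ref{flux}, we can shrink the neighborhood $N$ of $\gamma$ so that $\Phi_\tau<0$ on $(h_0-\delta,h_0)$. Take $\psi\in C^1_c(h_0-\delta,h_0+\delta)$ with $\psi'\geq0$ on $(h_0-\delta,h_0]$ and $\psi'>0$ on $[h_0-\delta/2,h_0]$. We test the invariance under $G_\tau$ with $\psi(H)$, extended by zero outside $N$. By \eqref{avg},
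\[
\int_N\psi'(H)\,\frac{\Phi_\tau(H)}{T(H)}\,d\mu=0 .
\]
Since $\mu(N\cap\{H>h_0\})=0$, it follows that $\mu(N\cap\{h_0-\delta/2<H<h_0\})=0$. As $\gamma\subset\supp\mu$, we obtain $\mu(\gamma)>0$.

Both flows preserve $\gamma$, and hence they preserve the restriction of $\mu$ to $\gamma$. Invariance under $V$ makes this restriction a positive multiple of $d\ell/|V|$. Invariance under $G_\tau$ then gives, with $e$ the unit tangent vector of $\gamma$,
\[
0=\oint_\gamma G_\tau\cdot\nabla|\sigma|^2\,\frac{d\ell}{|V|}=2\oint_\gamma b_\tau|\sigma|^2(\partial_e|\sigma|)^2\,\frac{d\ell}{|V|}.
\]
Thus $|\sigma|=\rho|\nabla H|$ is constant on $\gamma$, which contradicts (G).

\smallskip
We turn to the second case. A $V$-orbit that is neither constant nor closed converges to a critical point, so it is not recurrent. By Poincar\'e's recurrence theorem, $\mu$ is carried by $\cK$ and the closed streamlines. It remains to show that each closed streamline $\gamma$ has a neighborhood of measure zero.

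Choose $N$ so that $\Phi_0$ has a strict constant sign on $(h_0-\delta,h_0+\delta)$. Let $\psi\in C^1$ be such that $\psi'\geq0$ has compact support in this interval and $\psi'(h_0)>0$. Since $\gamma$ is contractible, it separates $\T^2$. Hence $\psi(H)$ extends from $N$, by a constant on each side, to a function $U\in C^1$ with $VU=0$. By hypothesis and \eqref{avg}, $\int_N\psi'(H)\,\Phi_0(H)/T(H)\,d\mu=0$. So $\mu$ vanishes near $\gamma$.
\end{proof}

\begin{Proposition}\label{dual}
Assume (M) and (G). There exist $\delta,B>0$ such that, for each $\tau\in[0,1]$, there are $a_\tau,U_\tau\in C^1(\T^2)$, with $C^1$ norms at most $B$, satisfying
\begin{equation}\label{strict}
K_\tau-G_\tau\cdot\nabla U_\tau-Va_\tau\geq\delta\qquad\text{on }\T^2 .
\end{equation}
If (C) holds, there is $\tau_*>0$ such that we can take $VU_\tau=0$ for $\tau\leq\tau_*$.
\end{Proposition}

\begin{proof}
Fix $\tau$, and consider the linear space $\mathcal Y=\{G_\tau\cdot\nabla U+Va:\ a,U\in C^1\}\subset C(\T^2)$. Suppose that $K_\tau+\mathcal Y$ misses the open convex cone of strictly positive functions. By the Hahn--Banach and Riesz theorems, there is a probability measure $\mu$ that annihilates $\mathcal Y$ and satisfies $\int K_\tau\,d\mu\leq0$. Proposition \ref{rigid} gives $\mu(\cK)=1$, while $K_\tau>0$ on $\cK$ by Lemma \ref{weight}. This is impossible.

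Hence some pair $(a,U)$ makes the left-hand side of \eqref{strict} strictly positive. By continuity, the same pair works for nearby values of $\tau$. We conclude by compactness of $[0,1]$.

Under (C), we repeat the argument at $\tau=0$, allowing only functions $U$ with $VU=0$, and use the second case of Proposition \ref{rigid}. The resulting pair works on some interval $[0,\tau_*]$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{necessary}}\label{s7}

\subsection{Proof of Theorem \ref{main}}

Let $\eps\in(0,1/4]$ satisfy
\begin{equation}\label{small}
\eps\,\big\|\tau^2a_\tau^2+\tfrac14(VU_\tau)^2\big\|_\infty\leq\tau\delta/2 .
\end{equation}
We apply Lemma \ref{energy} with
\[
2Q=k+\eps\tau K_\tau,\qquad U=\eps U_\tau,\qquad a=\eps\tau a_\tau,\qquad\theta=\eps\tau\delta/4 .
\]
Since $g_\al=\tau G_\tau$, condition \eqref{hyp} follows from \eqref{strict} and \eqref{small}. Therefore $\|u(t)\|_{L^2(m)}\leq e^{B-\theta t}$.

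If $x$ is not a center, its trajectory never meets the centers. As $VU_0=0$, we have $dU_0(\phi_t)=-g_\al\cdot\nabla U_0(\phi_t)\,dt$. Recalling that $\tau K_\tau=k-2g_\al\cdot\nabla U_0$ and $U_0\leq0$, we obtain
\[
\exp\Big(-\int_0^tQ(\phi_s(x))\,ds\Big)=J_t(x)^{\frac{1+\eps}2}\,e^{\eps U_0(x)-\eps U_0(\phi_t(x))}\geq J_t(x)^{\frac{1+\eps}2}\,e^{U_0(x)/4}.
\]
By \eqref{up} with $q=(1+\eps)/2$ and the Cauchy--Schwarz inequality, for $t\geq1$
\[
\E M_\al(t)\leq\frac c{R_0}\int e^{-U_0/4}u(t)\,dm\leq\frac{c\,e^B}{R_0}\,\big\|e^{-U_0/2}\big\|_{L^1(m)}^{1/2}\,e^{-\eps\tau\delta t/4}.
\]

If $\eps_0>0$ is small enough, independently of $\tau$, then $\eps=\eps_0\tau$ satisfies \eqref{small}. This proves \eqref{b2}. Under (C), and for $\tau\leq\tau_*$, we have $VU_\tau=0$, so we may take $\eps=\eps_0$. This proves \eqref{b1} for $\tau\leq\tau_*$. For $\tau>\tau_*$, it follows from \eqref{b2}, since $\tau^2\geq\tau_*\tau$. \qed

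\subsection{Proof of Theorem \ref{necessary}}

Let $Z$ be the degenerate critical point or the straight streamline, and fix $\eps>0$. We claim that there are a neighborhood $N$ of $Z$ and a $C^2$ function $R$, comparable to $\operatorname{dist}(\cdot,Z)^2$ on $\overline N$, such that
\begin{equation}\label{neutral}
\cL R\leq\eps R,\qquad|k|\leq\eps\qquad\text{on }N .
\end{equation}

Suppose first that $Z=\{z\}$. By \eqref{CH} and \eqref{DG}, the matrix $A=DV(z)$ satisfies $A^2=0$, and $Dg_\al(z)=0$. So $k(z)=0$, and the It\^o drift $\frac12DV\,V-g_\al$ is $o(|x-z|)$. Since $A$ is nilpotent, there is an invertible matrix $S$ with $\|SAS^{-1}\|^2\leq\eps/2$. For $R=|S(x-z)|^2$ we get $\cL R=|SA(x-z)|^2+o(R)$, and \eqref{neutral} follows.

Suppose next that $Z\subset\{H=h_0\}$ is the streamline. Choose orthonormal coordinates $(s,y)$ with $Z=\{y=0\}$. On $Z$, both $H$ and $H_y\neq0$ are constant, so $H_s=H_{ss}=H_{sy}=H_{ssy}=0$ there. By \eqref{G} and \eqref{curv},
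\[
g_\al\cdot\nabla H=-\beta_\al\nu^2\big(H_{ss}H_y^2-2H_{sy}H_sH_y+H_{yy}H_s^2\big)=o(|y|).
\]
Moreover, $\sigma$ is a constant vector along $Z$, so $g_\al=0$ on $Z$. These two facts give $\partial_s(g_\al)_s=\partial_y(g_\al)_y=0$ on $Z$, where the subscripts denote components. Hence $k=0$ on $Z$. For $R=(H-h_0)^2$ we have $\cL R=-2(H-h_0)\,g_\al\cdot\nabla H=o(R)$, and \eqref{neutral} follows again.

Now let $r=\min_{\partial N}R>0$. The process $e^{-\eps t}R(\phi_t(x))$, stopped when $\phi_t(x)$ leaves $N$, is a supermartingale. Hence, if $x\in N$ and $R(x)\leq re^{-\eps t}/2$, the trajectory stays in $N$ up to time $t$ with probability at least $1/2$. On that event $\min_{s\leq t}J_s(x)\geq e^{-\eps t}$. The set of such $x$ has measure at least $c\,e^{-\eps t}$. By \eqref{low},
\[
\E M_\al(t)\geq c\,(1+t)^{-1}e^{-2\eps t}.
\]
As $\eps$ is arbitrary and $M_\al(t)\leq\|f_0\|_{L^1}$, the first assertion follows. The second follows from the first and from Theorem \ref{main}. \qed

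\section{The flow on a cell and the exact exponents}\label{s8}

In this section we assume (P) and (A), and we fix $\al$ and a cell $\cC$ with center $p$. Constants may depend on these choices, and on $f_0$ and $R_0$.

\subsection{The flow near the boundary of the cell}

Put $\cD_i=h_i\partial_i$. A direct computation gives
\begin{equation}\label{fields}
\begin{split}
\xi\cdot\nabla&=-h_2'\cD_1+h_1'\cD_2,\\
(D\xi\,\xi)\cdot\nabla&=h_1'\big((h_2')^2-h_2h_2''\big)\cD_1+h_2'\big((h_1')^2-h_1h_1''\big)\cD_2 .
\end{split}
\end{equation}
Under (A) we have $g_\al=\beta_\al\nu^2D\xi\,\xi$. Hence, as observed in \cite[Section 5]{CFX2},
\[
dH(\phi_t)=-(\beta_\al\nu^2\Lambda H)(\phi_t)\,dt,\qquad\Lambda=2(h_1'h_2')^2-(h_1')^2h_2h_2''-(h_2')^2h_1h_1'' ,
\]
and $\Lambda>0$ on $\overline\cC\setminus\{p\}$. In particular, $\cC$ is invariant, $M_{\al,\cC}(t)=M_\al(t;\cC)$, and $|H|$ decreases along trajectories. We set
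\[
d=|H(p)|-|H|,\qquad N_\delta=\{x\in\cC:\ d(x)<\delta\}.
\]
For all small $\delta,\eta>0$, trajectories starting in $\cC\setminus N_\delta$ enter $\{|H|\leq\eta\}$ within a deterministic time, and then stay there.

By \eqref{CH}, on $\partial\cC$ we have
\begin{equation}\label{kb}
k=2\beta\nu_0^2(h_1'h_2')^2\geq0 .
\end{equation}
So $k\geq-\eps$ near $\partial\cC$. For all $\eps,\delta>0$ there is therefore a deterministic $c>0$ such that
\begin{equation}\label{mono}
\min_{s\leq t}J_s(x)\geq c\,e^{-\eps t}J_t(x),\qquad x\in\cC\setminus N_\delta,\quad t\geq0 .
\end{equation}

From \eqref{fields} we also obtain
\begin{equation}\label{gen}
\begin{split}
\nu^{-2}\cL={}&\tfrac12(h_2')^2\cD_1^2+\tfrac12(h_1')^2\cD_2^2-h_1'h_2'\cD_1\cD_2\\
&-h_1'\big(\beta_\al(h_2')^2+(\tfrac12-\beta_\al)h_2h_2''\big)\cD_1-h_2'\big(\beta_\al(h_1')^2+(\tfrac12-\beta_\al)h_1h_1''\big)\cD_2 .
\end{split}
\end{equation}
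Fix $q>0$, and define
\[
\mathcal A_i=\tfrac12\cD_i^2-\beta h_i'\cD_i-2q\beta(h_i')^2 .
\]
On a side $\{x_1=a\}$ of $\cC$, the operator $\cL-qk$ acts on functions of $x_2$ as $\nu_0^2h_1'(a)^2\mathcal A_2$. The symmetric statement holds on the other two sides.

The variable $y=\int dx/h_i$ maps $I_i$ onto $\R$, and $\cD_i=\partial_y$. Using $\cD_i|h_i|^\beta=\beta h_i'|h_i|^\beta$, we find
\begin{equation}\label{conj}
\mathcal A_i(|h_i|^\beta v)=-|h_i|^\beta\mathcal H_iv,\qquad
\mathcal H_i=-\tfrac12\partial_y^2+\tfrac12\big((\beta^2+4q\beta)(h_i')^2-\beta h_ih_i''\big).
\end{equation}
The potential of $\mathcal H_i$ is bounded and continuous. By \eqref{Ei}, $E_i(q)$ is the bottom of its spectrum in $L^2(\R,dy)$.

\subsection{Moments of the Jacobian}

\begin{Lemma}\label{momup}
If $0<\theta<\Theta(q)$ and $\delta>0$, then $\E J_t(x)^q\leq Ce^{-\theta t}$ for all $x\in\cC\setminus N_\delta$ and $t\geq0$.
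\end{Lemma}

\begin{proof}
Take $\theta'\in(\theta,\Theta(q))$, and put $\theta_1=\theta'/(\nu_0\omega_2)^2$ and $\theta_2=\theta'/(\nu_0\omega_1)^2$. Then $\theta_i<E_i(q)$ and $\theta_i<2q\beta\omega_i^2$. By the second inequality, $F_i=(\theta_i-2q\beta(h_i')^2)^+$ has compact support in $I_i$. By the first, we can define
\[
v_i=(\mathcal H_i-\theta_i)^{-1}\big(|h_i|^{-\beta}F_i\big)\in H^2(\R).
\]
The resolvent of a Schr\"odinger operator preserves positivity below the spectrum, so $v_i\geq0$. The equation shows that $v_i\in C^2$. Since $v_i\in H^2$, it also shows that $v_i$, $\partial_yv_i$ and $\partial_y^2v_i$ vanish at infinity.

Let $u_i=1+|h_i|^\beta v_i$. By \eqref{conj},
\[
(\mathcal A_i+\theta_i)u_i=\theta_i-2q\beta(h_i')^2-F_i\leq0 .
\]
Moreover, $u_i$, $\cD_iu_i$ and $\cD_i^2u_i$ extend continuously to $\partial I_i$, with values $1$, $0$ and $0$.

The function $W=u_1(x_1)u_2(x_2)$ is bounded, and $W\geq1$. By \eqref{gen}, $(\cL-qk)W$ extends continuously to $\overline\cC$. On a side $\{x_1=a\}$ it equals $\nu_0^2h_1'(a)^2\mathcal A_2u_2\leq-\theta'W$, and the same bound holds on the other sides. Hence, for small $\eta$,
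\[
(\cL-qk)W\leq-\theta W\qquad\text{on }\cC\cap\{|H|\leq\eta\}.
\]
This set is forward invariant, so for initial points in it $e^{\theta t}J_t^qW(\phi_t)$ is a supermartingale. The set is reached from $\cC\setminus N_\delta$ in bounded time and $k$ is bounded, so the Markov property completes the proof.
\end{proof}

\begin{Lemma}\label{momlow}
If $\theta>\Theta(q)$ and $F\subset\cC\setminus\{p\}$ is compact, then $\E J_t(x)^q\geq c\,e^{-\theta t}$ for all $x\in F$ and $t\geq0$.
\end{Lemma}

\begin{proof}
In the first two steps we prove the bound for $x\in\mathcal B\cap\cC$, where $\mathcal B$ is a small open ball around a suitable point of $\partial\cC$. By \eqref{Theta} and \eqref{kb}, one of these two steps applies, up to exchanging the coordinates.

\smallskip
\noindent\emph{Step 1.} Suppose that $\theta>qk(z)$ at a corner $z$ of $\cC$. By \eqref{gen},
\[
\lim_{x\to z}\frac{\cL|h_i|^\beta}{|h_i|^\beta}=-\tfrac12\,\nu_0^2\beta^2\big(h_1'(z_1)h_2'(z_2)\big)^2<0 .
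\]
So there is a ball $\mathcal B'$ around $z$ such that $qk<\theta$ and $\cL R\leq0$ on $\mathcal B'\cap\cC$, where $R=|h_1|^\beta+|h_2|^\beta$. Let $r>0$ be the infimum of $R$ on $\partial\mathcal B'\cap\cC$. Choose a smaller ball $\mathcal B$ around $z$, on which $R\leq r/2$. By the supermartingale inequality, a trajectory starting in $\mathcal B\cap\cC$ stays in $\mathcal B'$ forever with probability at least $1/2$. On that event $J_t^q\geq e^{-\theta t}$.

\smallskip
\noindent\emph{Step 2.} Suppose that $\theta>\nu_0^2h_1'(a)^2E_2(q)$ for an endpoint $a$ of $I_1$. By \eqref{Ei} and \eqref{conj}, there is a compact interval $I'\subset I_2$ on which the principal Dirichlet eigenvalue $E'$ of $-\mathcal A_2$ satisfies $\theta':=\nu_0^2h_1'(a)^2E'<\theta$. Let $v\in C^2(I')$ be the eigenfunction, positive in the interior. The functions $v$ and $v'$ have no common zero.

Let $S_\eta$ be the set of $x\in\cC$ with $x_2$ in the interior of $I'$, $x_1$ between $a$ and $p_1$, and $|H(x)|<\eta$. As $\eta\to0$, it shrinks to the side $\{x_1=a\}$. For small $\eta$, a trajectory can leave $S_\eta$ only when $x_2\in\partial I'$, because $|H|$ decreases. Regarding $v$ as a function of $x_2$, we have on $S_\eta$
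\[
(\cL-qk)v\geq-\theta'v-o(1),\qquad(Vv)^2\geq c\,(v')^2,
\]
where $o(1)\to0$ uniformly as $\eta\to0$. For $W=v^{1+\eps}$, with $\eps\in(0,1)$, the chain rule gives
\begin{align*}
(\cL-qk+\theta)W&=v^\eps\Big((1+\eps)(\cL-qk)v+(\eps qk+\theta)v+\frac{\eps(1+\eps)}2\,\frac{(Vv)^2}v\Big)\\
&\geq v^\eps\Big(\big(\theta-(1+\eps)\theta'-\eps q\|k\|_\infty\big)v+\frac{c\,\eps}2\,\frac{(v')^2}v-o(1)\Big).
\end{align*}
Fix $\eps$ so that the coefficient of $v$ in the last bracket is positive. The first two terms of that bracket then have a positive lower bound, so the bracket is non-negative for small $\eta$.

Thus $e^{\theta t}J_t^qW(\phi_t)$, stopped at the exit from $S_\eta$, is a local submartingale, bounded on bounded time intervals. Since $W$ vanishes at the exit,
\[
\|W\|_\infty\,\E J_t(x)^q\geq e^{-\theta t}W(x),\qquad x\in S_\eta .
\]
We take for $\mathcal B$ a small ball around $(a,z_2)$, with $z_2$ in the interior of $I'$.

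\smallskip
\noindent\emph{Step 3.} Since $\log|H|$ is concave in $\cC$, the set $\cC\cap\{|H|=h\}$ is a single closed streamline for $0<h<|H(p)|$. It meets $\mathcal B$ if $h$ is small. Every trajectory in $\cC\setminus\{p\}$ reaches such levels.

If $\Psi_s(y)\in\mathcal B$, then \eqref{DS} shows that $\phi_t(y)\in\mathcal B$ whenever $t$ is small, $\sup_{[0,t]}|w|\leq|s|+1$, and $w(t)$ is close to $s$. This event has positive probability. Hence, from each $x\in F$, the probability of hitting $\mathcal B$ before time $T$ is positive for large $T$. This probability is increasing in $T$ and lower semicontinuous in $x$. By compactness, for some $T$ it has a positive lower bound on $F$. The strong Markov property and the boundedness of $k$ complete the proof.
\end{proof}

The two lemmas give, for each $q>0$ and uniformly on compact subsets of $\cC\setminus\{p\}$,
\begin{equation}\label{mom}
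\lim_{t\to\infty}\frac1t\log\E J_t(x)^q=-\Theta(q).
\end{equation}

\subsection{Proof of Theorem \ref{exact}}

In case 1, the upper bound follows from \eqref{up} and Lemma \ref{momup}, with $q=1$. For the lower bound, take a compact set $F\subset\cC\setminus\{p\}$ of positive measure on which $f_0$ is bounded away from zero. Then apply \eqref{low}, \eqref{mono} and \eqref{mom}.

We turn to case 2. By \eqref{logd}, both $-k$ and $-g_\al\cdot\nabla\log d$ tend to $\theta_p$ at $p$. Given $\eps\in(0,\theta_p/2)$, choose $\delta$ so that both lie in $[\theta_p-\eps,\theta_p+\eps]$ on $N_\delta$, and so that $f_0$ is bounded away from zero there. For $x\in N_\delta\setminus\{p\}$, the exit time $\zeta$ from $N_\delta$ satisfies
\begin{equation}\label{exit}
\frac{\log(\delta/d(x))}{\theta_p+\eps}\leq\zeta\leq\frac{\log(\delta/d(x))}{\theta_p-\eps},\qquad
e^{(\theta_p-\eps)r}\leq J_r(x)\leq e^{(\theta_p+\eps)r}\quad\text{for }r\leq\zeta .
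\end{equation}
Recall also that $d$ is comparable to $|x-p|^2$ near $p$.

\smallskip
\noindent\emph{Upper bound.} Let $0<\theta<\Theta(q_*)$. We use the strong Markov property and Lemma \ref{momup} on $\{\zeta\leq t\}$, and \eqref{exit} on $\{\zeta>t\}$. For $x\in N_\delta\setminus\{p\}$ this gives
\[
\E J_t(x)^{q_*}\leq Ce^{-\theta t}\,\E e^{(q_*(\theta_p+\eps)+\theta)\zeta}\leq Ce^{-\theta t}d(x)^{-\kappa},\qquad\kappa=\frac{q_*(\theta_p+\eps)+\theta}{\theta_p-\eps}.
\]
By \eqref{qstar}, $\kappa<1$ if $\eps$ is small, and then $d^{-\kappa}$ is integrable. On $\cC\setminus N_\delta$ we use Lemma \ref{momup} directly. Thus \eqref{up} yields $\E M_{\al,\cC}(t)\leq Ce^{-\theta t}$.

\smallskip
\noindent\emph{Lower bound.} Let $q\in(0,1)$ be a point where the concave function $\Theta$ is differentiable, and put $y=\Theta'(q)\geq0$. We first use the Chebyshev argument behind the G\"artner--Ellis theorem \cite{DZ}. For $0<r<q$,
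\[
\E\big(J_u^q;\ |\log J_u+yu|>\eps u\big)\leq e^{r(y-\eps)u}\,\E J_u^{q+r}+e^{-r(y+\eps)u}\,\E J_u^{q-r}.
\]
By \eqref{mom} and differentiability, for small $r$ the right-hand side is exponentially smaller than $\E J_u^q$ as $u\to\infty$, uniformly over initial points in $\partial N_\delta$. On the complementary event we have $J_u^q\leq e^{-q(y-\eps)u}$. Hence, for large $u$,
\begin{equation}\label{LD}
\inf_{x\in\partial N_\delta}\P\big(J_u(x)\geq e^{-(y+\eps)u}\big)\geq e^{-(\Theta(q)-qy+2\eps)u}.
\end{equation}

Write $t=s+u$, with $\theta_ps=yu$. This choice makes the initial expansion near $p$ compensate the later contraction. The set
\[
A_t=\{x\in\cC:\ 0<d(x)<\delta e^{-\theta_ps}\}
\]
has measure at least $c\,e^{-\theta_ps}$. For $x\in A_t$, \eqref{exit} gives
\[
\zeta\geq s-\eps s/\theta_p,\qquad J_\zeta\geq e^{(\theta_p-2\eps)s},\qquad J_r\geq1\quad\text{for }r\leq\zeta .
\]
Suppose that the event in \eqref{LD} occurs for the trajectory restarted at $\zeta$. By \eqref{mono},
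\[
J_r\geq c\,e^{(\theta_p-2\eps)s-(y+2\eps)u}=c\,e^{-2\eps t},\qquad\zeta\leq r\leq\zeta+u .
\]
Since $\zeta+u\geq t-\eps t/\theta_p$, we get $\min_{r\leq t}J_r\geq c\,e^{-C_0\eps t}$, with $C_0=2+\|k\|_\infty/\theta_p$. By \eqref{low} and \eqref{LD}, for large $t$
\[
\E M_{\al,\cC}(t)\geq\frac c{1+t}\exp\Big(-(1-q)\theta_p\,s-\Theta(q)\,u-(C_0+2)\eps t\Big).
\]
Letting $t\to\infty$ and then $\eps\to0$, we find
\[
\liminf_{t\to\infty}\frac1t\log\E M_{\al,\cC}(t)\geq-\max\big\{(1-q)\theta_p,\ \Theta(q)\big\}.
\]
The points of differentiability of $\Theta$ are dense, so we may let $q\to q_*$. By \eqref{qstar}, the right-hand side tends to $-\Theta(q_*)$. \qed

\section{Beyond conditions (G) and (C)}\label{s9}

Two questions are not settled here. The first concerns straight closed streamlines along which $\lambda$ or $\rho$ varies. The sign in Lemma \ref{flux} is then no longer determined by the geometry, and Theorems \ref{main} and \ref{necessary} do not cover all such cases.

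The second concerns small Stokes numbers when (C) fails. Our bounds place the exponent between multiples of $\al^2$ and of $\al$. If $\mathcal F$ vanishes on a whole band of streamlines, the mean drift across the band disappears at first order in $\al$. We expect the order $\al^2$ to be attained in that case, but we have not proved it.

\end{document}
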